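\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\si}{^{(i)}}
\newcommand{\sa}{^{(1)}}
\newcommand{\sbb}{^{(2)}}
\newcommand{\ini}{^{\mathrm{in}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\ee}{\mathrm e}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\supp}{supp}

\begin{document}

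\title[The inviscid limit of a two-species tissue growth model]{Strong convergence, uniqueness and sharp rates in the inviscid limit of a two-species tissue growth model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the passage from Brinkman's law to Darcy's law for two cell populations with different growth rates. In any dimension, each population converges strongly and uniformly in time along subsequences. On the line, the limit system has exactly one weak solution, and the error in $H^{-1}$ is at most of order $\sqrt\nu$, where $\nu$ is the viscosity. The same rate holds for the total density in every dimension if the growth rates coincide. The exponent $1/2$ is optimal. In higher dimensions we prove global uniqueness and an algebraic rate when one population starts away from the vacuum, in a region where the total density is H\"older continuous. It follows that uniqueness holds for generic data. Uniqueness for all data in dimension $d\ge2$ remains open.
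\end{abstract}

\maketitle

\section{Introduction}

\subsection{From Nonlocal to Local Dispersal.}
A population that senses crowding through an averaging kernel $K$ disperses according to $\partial_tn=\nabla\cdot(n\nabla K\star n)$. As the range of $K$ shrinks, one recovers the porous medium equation $\partial_tn=\nabla\cdot(n\nabla n)$, see \cite{LM}. In tissue mechanics $K$ is the Green function of $1-\nu\Delta$, and the limit $\nu\to0$ leads from Brinkman's law to Darcy's law. When several cell types share one pressure, only their total density diffuses. The composition of the tissue is transported without smoothing, and it acts back on the pressure through the growth rates.

\subsection{The Inviscid Limit in the Literature.}
David, D\k{e}biec, Mandal and Schmidtchen \cite{DDMS} established this limit for two species. Along a subsequence, the total density and the velocity converge strongly, and the individual densities converge weakly. The result has been extended to power-law pressures \cite{ES}, to general pressures and the joint incompressible limit \cite{DJK}, to a continuum of phenotypes \cite{DMS}, and to anisotropic media \cite{DS}. These works argue by compactness. To our knowledge, strong convergence of the species, convergence of the whole family, and rates have not been obtained for the two-species limit.

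Rates are known for one species without growth. Amassad and Zhou \cite{AZ} proved Wasserstein estimates, also in higher dimensions. On the line their rate is $\nu^{1/4}$, see also \cite{CEFS}. Carrillo, Gwiazda and Skrzeczkowski \cite{CGS} improved this one-dimensional rate to $\sqrt\nu$. A related approximation of the heat equation with smooth positive data is quantified in \cite{ABPR}.

\subsection{Cross-Diffusion Systems and Uniqueness.}
Solutions of the limit system were constructed in \cite{BDM,BHIM,CFSS,GPS}, among other works. Jacobs \cite{Jac} constructed Lagrangian, non-mixing solutions in any dimension, for data with $H^1$ pressure and a weighted bound on its Laplacian. He left uniqueness open. Uniqueness is known for positive classical solutions of closely related systems \cite{DJ}. If the species are given different drifts, it fails already on the line \cite{CJSY,EP}.

\subsection{Goal and Structure of this Paper.}
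For $\nu\in[0,1]$ and $i=1,2$, we consider
\begin{equation}\label{eq:sys}
\left\{
\begin{aligned}
\partial_tn_\nu\si-\nabla\cdot(n_\nu\si\nabla W_\nu)&=n_\nu\si G\si(n_\nu),\\
-\nu\Delta W_\nu+W_\nu&=n_\nu:=n_\nu\sa+n_\nu\sbb,
\end{aligned}\right.
\end{equation}
in $(0,T)\times\Rd$. This is the \emph{Brinkman system} if $\nu>0$, and the \emph{Darcy system} if $\nu=0$. As in \cite{DDMS}, we assume:
\begin{itemize}
\item[(G1)] $G\si\in C^1(\R)$;
\item[(G2)] $\sup\,(G\si)'<0$;
\item[(G3)] $G\si\le0$ on $[\bar n,\infty)$, for some $\bar n>0$.
\end{itemize}
We use (G2) only to quote the existence of solutions for $\nu>0$, see \cite{DPSV,DDMS,DMS}. Fix $R\ge\bar n$. Let $\cA$ be the set of nonnegative pairs $(n^{(1),\mathrm{in}},n^{(2),\mathrm{in}})$ whose sum satisfies
\[
n\ini\le R,\qquad\int_\Rd(1+|x|^2)\,n\ini\dd x\le R.
\]
With the $L^1$ distance, $\cA$ is a complete metric space.

\begin{definition}[Weak Solutions]
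A weak solution is a pair of nonnegative functions $n_\nu\si\in L^\infty(0,T;L^1\cap L^\infty)$, with $W_\nu\in L^2(0,T;H^1)$, that satisfies System \eqref{eq:sys} and the initial condition in the sense of distributions. We always take the representative that is weakly continuous in time.
\end{definition}

\begin{definition}[Enclosed Data]
A datum in $\cA$ is \emph{enclosed} if $K:=\supp n^{(2),\mathrm{in}}$ is compact and $n\ini$ is positive and H\"older continuous on a neighbourhood of $K$.
\end{definition}

Enclosed data describe a tumour inside healthy tissue. The individual densities need no regularity, and the healthy tissue may have an arbitrary free boundary.

\begin{theorem}[Strong Inviscid Limit]\label{thm:strong}
Let $d\ge1$ and $0<\nu_k\to0$, and let $n_{\nu_k}\si$ be weak solutions whose data converge in $\cA$. Then, along a subsequence,
\[
n_{\nu_k}\si\to n\si\ \text{ in }C([0,T];L^p(\Rd)),\qquad W_{\nu_k}\to n:=n\sa+n\sbb\ \text{ in }L^2(0,T;H^1(\Rd)),
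\]
for $i=1,2$ and all $1\le p<\infty$. The limit is a weak solution of the Darcy system. Moreover, every weak solution of the Darcy system with datum in $\cA$ preserves the segregation property $n\sa n\sbb=0$.
\end{theorem}

\begin{theorem}[Uniqueness and Rates]\label{thm:rate}
Let $n\si$ be a weak solution of the Darcy system. Let $n_\nu\si$ be a weak solution of System \eqref{eq:sys}, for some $\nu\in[0,1]$, with the same datum in $\cA$.
\begin{enumerate}
\item[(i)] If $d=1$, then $\sup_{t\le T}\|n_\nu\si-n\si\|_{H^{-1}}\le C\sqrt\nu$ for $i=1,2$.
\item[(ii)] If $d\ge1$ and $G\sa=G\sbb$, then $\sup_{t\le T}\|n_\nu-n\|_{H^{-1}}\le C\sqrt\nu$.
\item[(iii)] If $d\ge1$ and the datum is enclosed, then $\sup_{t\le T}\|n_\nu\si-n\si\|_{H^{-1}}\le C\nu^\theta$ for $i=1,2$ and some $\theta>0$.
\end{enumerate}
In \textup{(i)} and \textup{(ii)}, $C$ depends only on $d,T,R$ and $G\si$. In \textup{(iii)}, $C$ and $\theta$ also depend on the datum.
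\end{theorem}

The value $\nu=0$ is allowed. Hence in cases (i) and (iii) \emph{the Darcy system has exactly one weak solution}, and the whole family converges in Theorem \ref{thm:strong}. Proposition \ref{prop:sharp} shows that the exponent in (i) and (ii) is optimal.

\begin{corollary}[Generic Data]\label{cor:generic}
In every dimension there is a dense $G_\delta$ set of data in $\cA$ for which the Darcy system has exactly one weak solution. For these data the whole family converges in Theorem \ref{thm:strong}.
\end{corollary}

Section \ref{sec:apriori} collects basic estimates. In Section \ref{sec:reg} we prove that no Darcy trajectory ever reaches the vacuum. Theorems \ref{thm:strong} and \ref{thm:rate} are proved in Sections \ref{sec:limit} and \ref{sec:rates}. Section \ref{sec:remark} contains the proof of the corollary and describes the case that remains open.

\section{A Priori Estimates}\label{sec:apriori}

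All data belong to $\cA$. Constants are independent of $\nu$, and integrals without a specified domain or measure are over $\Rd$. We write
\[
f_\nu:=\sum_in_\nu\si G\si(n_\nu),\qquad\cH[\rho]:=\int\rho(\log\rho-1),\qquad\|u\|_{-1}^2:=\int u\,(1-\Delta)^{-1}u.
\]
With $p_d=(d+2)/(d+3)$, H\"older's inequality gives
\begin{equation}\label{eq:tail}
\int\rho^{p_d}\le C\Big(\int(1+|x|^2)\rho\Big)^{p_d}\qquad\text{for }\rho\ge0.
\end{equation}

\subsection{Energy and Entropy.}
The first lemma is essentially contained in \cite{DDMS,DJK}.

\begin{lemma}[Basic Estimates]\label{lem:basic}
For $\nu\in[0,1]$, weak solutions satisfy $0\le n_\nu,W_\nu\le R$ and $\sqrt\nu\,|\nabla W_\nu|\le C$. The total density belongs to $C([0,T];L^2)$, and
\begin{gather}
\sup_{t\le T}\int(1+|x|^2)n_\nu+\int_0^T\!\!\!\int\big(|\nabla W_\nu|^2+\nu|\Delta W_\nu|^2\big)\le C,\label{eq:basic}\\
\partial_t\frac{n_\nu^2}2\le\nabla\cdot\Big(\frac{n_\nu^2+W_\nu^2}2\nabla W_\nu\Big)-W_\nu|\nabla W_\nu|^2+n_\nu f_\nu,\label{eq:energy}\\
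\cH[n_\nu(t)]+\int_0^t\!\!\int\big(|\nabla W_\nu|^2+\nu|\Delta W_\nu|^2\big)=\cH[n\ini]+\int_0^t\!\!\int f_\nu\log n_\nu.\label{eq:entropy}
\end{gather}
For $\nu=0$, equality holds in \eqref{eq:energy}, and both identities use only the equation for the total density.
\end{lemma}

\begin{proof}
For $\nu>0$ the velocity is bounded, has Sobolev regularity, and has bounded divergence, so the DiPerna--Lions theory \cite{DL} applies. For $\nu=0$ we use the chain rule in $L^2(0,T;H^1)\cap H^1(0,T;H^{-1})$. Both give continuity in time. For convex $\beta\in C^{1,1}_{\mathrm{loc}}$ with $\beta(0)=0$, and $h(s)=s\beta'(s)-\beta(s)$, they also give
\begin{align*}
\partial_t\beta(n_\nu)={}&\nabla\cdot\big([\beta(n_\nu)+h(W_\nu)]\nabla W_\nu\big)-h'(W_\nu)|\nabla W_\nu|^2\\
&-[h(W_\nu)-h(n_\nu)]\Delta W_\nu+\beta'(n_\nu)f_\nu.
\end{align*}
The third term is absent if $\nu=0$. Otherwise it is nonpositive, since $h$ is nondecreasing and $\nu\Delta W_\nu=W_\nu-n_\nu$. The choice $\beta=(s-R)_+^2$ gives $n_\nu\le R$. The pointwise bounds on $W_\nu$ then follow by convolution with the Green function. The choice $\beta=s^2/2$ gives \eqref{eq:energy}.

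The mass is bounded by Gronwall's lemma. The moment $M_2=\int|x|^2n_\nu$ satisfies $M_2'\le CM_2+R\|\nabla W_\nu\|_2^2$, so it is finite. By \eqref{eq:tail}, $\int n_\nu|\log n_\nu|\le C(1+M_2)^{p_d}$. Approximating $\beta=s(\log s-1)$ now gives \eqref{eq:entropy}. Gronwall's lemma for $\cH[n_\nu]+M_2/(2R)$ gives \eqref{eq:basic}.
\end{proof}

\subsection{Trajectories.}
We use the superposition principle with a bounded source \cite{Man}. Suppose that a narrowly continuous curve of finite nonnegative measures solves $\partial_t\mu+\nabla\cdot(b\mu)=c\mu$, with $c$ bounded and $\int_0^T\!\int|b|^2\dd\mu_t\dd t<\infty$. Then there is a finite measure $\eta$, concentrated on absolutely continuous integral curves $\gamma$ of $b$, such that $\mu_t$ is the image of $\exp\big(\int_0^tc(s,\gamma(s))\dd s\big)\eta$ under $\gamma\mapsto\gamma(t)$.

For each $\nu\in[0,1]$ and $i$, this gives a measure $\eta_\nu\si$ on integral curves of $-\nabla W_\nu$ with
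\begin{equation}\label{eq:super}
\int\varphi\,n_\nu\si(t)=\int\varphi(\gamma(t))\exp\Big(\int_0^tG\si\big(n_\nu(s,\gamma(s))\big)\dd s\Big)\dd\eta_\nu\si(\gamma).
\end{equation}
The next lemma converts estimates on trajectories into estimates on densities.

\begin{lemma}\label{lem:pair}
Let $\eta$ be a finite measure, and let $Y,Y'$ be maps into $\Rd$ such that $Y_\#\eta$ and $Y'_\#\eta$ have bounded densities. If $b,b'$ are bounded, then
\[
\|Y_\#(b\eta)-Y'_\#(b'\eta)\|_{-1}\le C\|\min(|Y-Y'|,1)\|_{L^2(\eta)}+C\|b-b'\|_{L^2(\eta)},
\]
where $C$ depends only on $d$ and these bounds.
\end{lemma}

\begin{proof}
For $\psi\in C_c^\infty$, let $\Psi=|\psi|+\mathsf M|\nabla\psi|$, where $\mathsf M$ is the maximal operator. Then $\|\Psi\|_2\le C\|\psi\|_{H^1}$, and the pointwise inequality for Sobolev functions \cite{Haj} gives
\[
|\psi(x)-\psi(x')|\le C\min(|x-x'|,1)\big(\Psi(x)+\Psi(x')\big).
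\]
Now apply the Cauchy--Schwarz inequality to $\int\big(\psi(Y)b-\psi(Y')b'\big)\dd\eta$.
\end{proof}

\section{Regularity of the Darcy Flow}\label{sec:reg}

In this section $n\si$ is an arbitrary weak solution of the Darcy system. Its total density solves
\begin{equation}\label{eq:pme}
\partial_tn=\tfrac12\Delta n^2+f,\qquad f=\sum_in\si G\si(n)=gn,\qquad|g|\le C.
\end{equation}
We use two classical facts about this scalar equation, with $g$ regarded as a given bounded function \cite{Vaz,PV}. First, it satisfies the comparison principle, and hence has at most one solution. Second, bounded weak solutions are H\"older continuous on $[\tau,T]\times\Rd$ for every $\tau>0$, with a norm controlled by $\tau$ and the suprema of the solution and the source. In particular,
\[
\cP:=\{(t,x):0<t\le T,\ n(t,x)>0\}
\]
is relatively open. By \eqref{eq:basic}, the sets $\{t\ge\tau,\ n\ge\delta\}$ are compact for $\tau,\delta>0$.

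\subsection{Global and Interior Bounds.}
The Hessian estimate below follows a known computation, see \cite{GPS,Jac}.

\begin{lemma}\label{lem:global}
For every $\tau>0$,
\begin{equation}\label{eq:hess}
\iint_{\cP\cap\{t>\tau\}}\big(n|D^2n|^2+|\nabla n|^4\big)\le C/\tau.
\end{equation}
If $d=1$, then $|\partial_xn|\le Ct^{-1/2}$.
\end{lemma}

\begin{proof}
Let $g_\epsilon$ and $n_\epsilon\ini\ge0$ be smooth, compactly supported approximations of $g$ and $n\ini$. Let $N\ge\epsilon$ be the smooth solution of
\[
\partial_tN=\tfrac12\Delta N^2+g_\epsilon(N-\epsilon),\qquad N(0)=n_\epsilon\ini+\epsilon.
\]
Then $N-\epsilon$ decays rapidly, and $N\le R'$ uniformly in $\epsilon$. The proof of \eqref{eq:basic}, applied to $N-\epsilon$, gives $\iint|\nabla N|^2\le C$. By the two facts above, $N\to n$ locally uniformly for $t>0$.

Integration by parts gives $3\int|\nabla N|^2\Delta N=2\int N(|D^2N|^2-|\Delta N|^2)$. Testing the equation with $-\Delta N$, we obtain
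\[
\frac12\ddt\int|\nabla N|^2+\frac13\int N|\Delta N|^2+\frac23\int N|D^2N|^2\le\frac13\int N|\Delta N|^2+C.
\]
Multiply by $t$ and integrate. Another integration by parts gives $\|\nabla N\|_4^2\le C\|ND^2N\|_2$. Now \eqref{eq:hess} follows by lower semicontinuity.

Let $d=1$, $\ell(t)=\sqrt{ct}$ and $\varphi(t,z)=R'(2z/\ell-z^2/\ell^2)$. Suppose that $N(t,x')-N(t,x)-\varphi(t,|x'-x|)$ is positive somewhere on $\{|x'-x|\le\ell(t)\}$. Its maximum is then attained with $t>0$ and $0<|x'-x|<\ell$. At that point the two values of $\partial_xN$ agree, $\partial_x^2N(x')\le\varphi_{zz}$, and $\partial_x^2N(x)\ge-\varphi_{zz}$. Since $-\varphi_t\le\varphi/(2t)$, the equation gives
\[
0\le\big(N(x')+N(x)\big)\Big(C-\frac{2R'}{ct}\Big)+\frac\varphi{2t}.
\]
As $N(x')+N(x)>\varphi$, this is impossible for small $c$. Hence $|\partial_xN|\le2R'/\ell$.
\end{proof}

By \eqref{eq:hess}, $n\in H^1_{\mathrm{loc}}(\cP)$ in space and time. We may therefore multiply the equation for $n\si$ by $G\si(n)$ and sum. This gives, in $\cP$,
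\begin{equation}\label{eq:ft}
\partial_tf=\nabla\cdot(f\nabla n)+\sum_in\si\Big(G\si(n)^2+(G\si)'(n)\big(\partial_tn-|\nabla n|^2\big)\Big).
\end{equation}
This identity provides the regularity that a merely bounded source would not give.

\begin{lemma}[Interior Regularity]\label{lem:local}
Let $(t_0,x_0)\in\cP$, $\lambda=n(t_0,x_0)$ and $0<\tau<t_0$, and set
\[
N(s,z)=\lambda^{-1}n\big(t_0+\tau s,\,x_0+\sqrt{\lambda\tau}\,z\big).
\]
Suppose that $|N-1|\le\sigma$ on $(-1,0]\times B_1$, where $\tau\le\sigma\le1/2$. Then, on $(-1/4,0]\times B_{1/2}$, we have $D^2N\in L^p$ for all $p<\infty$, and
\begin{gather*}
\|\nabla N\|_{C^\mu}+\|\partial_sN\|_{C^\mu}+\|\nabla\partial_sN\|_{L^2}+\|\Delta N\|_{L^\infty}\le C\sigma,\\
|\nabla N(s,z)-\nabla N(s,z')|\le C\sigma|z-z'|\log(\ee/|z-z'|).
\end{gather*}
The constants $C$ and $\mu>0$ do not depend on $t_0,x_0,\lambda,\tau,\sigma$.
\end{lemma}

\begin{proof}
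We use the interior estimates of \cite[Chapters III and IV]{LSU}, shrinking the cylinder slightly each time. We have $\partial_sN=\nabla\cdot(N\nabla N)+\tau F$, where $F$ is the rescaling of $f/\lambda$ and is bounded. The De Giorgi--Nash estimate gives $\|N-1\|_{C^\mu}\le C\sigma$.

The function $U=(N^2-1)/2$ lies in $W^{2,1}_2$ by \eqref{eq:hess}, and it solves $\partial_sU=N\Delta U+\tau NF$. Hence $\|U\|_{W^{2,1}_p}\le C_p\sigma$ for all $p<\infty$. This bounds $\nabla N$ in $C^\mu$, and $\partial_sN$ and $D^2N$ in $L^p$.

By \eqref{eq:ft}, $q=\partial_sN$ solves
\[
\partial_sq-\nabla\cdot(N\nabla q)=\nabla\cdot\big((q+\tau F)\nabla N\big)+\tau H,\qquad|H|\le C(\tau+|q|+|\nabla N|^2).
\]
The terms $(q+\tau F)\nabla N$ and $\tau H$ have $L^p$ norms at most $C_p\sigma$. Apply the energy and De Giorgi--Nash estimates to the difference quotients of $N$ in time. They bound $\nabla q$ in $L^2$ and $q$ in $C^\mu$ by $C\sigma$. The equation for $N$ then bounds $\Delta N$. The log-Lipschitz estimate follows from the usual estimate for the Newtonian potential of a bounded function.
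\end{proof}

Thus $n\in C^1(\cP)$, and $\nabla n$ is locally log-Lipschitz in space on $\cP$. By Osgood's criterion, integral curves of $-\nabla n$ are unique in $\cP$, both forward and backward in time. The function
\begin{equation}\label{eq:y}
y:=-\Delta n-g=\frac{|\nabla n|^2-\partial_tn}n
\end{equation}
is continuous on $\cP$, and $\nabla y\in L^2_{\mathrm{loc}}(\cP)$. It is the rate at which $\log n$ decreases along a trajectory.

\subsection{An Aronson--B\'enilan Estimate with Logarithmic Loss.}
Without growth, the Aronson--B\'enilan estimate states that $y\le C/t$, see \cite{Vaz}. For two species, integral bounds on $y_+$ were proved in \cite{GPS,Jac}, and we borrow the use of density-dependent weights from \cite{Jac}. An exponential bound was found in \cite{CJK} for one species with a nutrient. We need such a bound for every weak solution of the two-species system, where $g$ has no spatial regularity.

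\begin{proposition}[Trajectories Avoid the Vacuum]\label{prop:AB}
For every $\tau>0$,
\begin{equation}\label{eq:AB}
y\le C_\tau\log(\ee R/n)\qquad\text{in }\cP\cap\{t\ge\tau\}.
\end{equation}
An integral curve of $-\nabla n$ that lies in $\cP$ at some time remains in $\cP$ up to time $T$.
\end{proposition}

\begin{proof}
\emph{Step 1: An inequality for $y$.} By \eqref{eq:ft}, $\partial_tg=\nabla n\cdot\nabla g+h$ in $\cP$, with $|h|\le C(1+|y|)$. Here $\nabla n\cdot\nabla g$ means $\nabla\cdot(g\nabla n)-g\Delta n$. Take the Laplacian of $\partial_tn=|\nabla n|^2-ny$, and use
\[
\Delta|\nabla n|^2=2|D^2n|^2-2\nabla n\cdot\nabla(y+g).
\]
We find, in $L^2_tH^{-1}_x$ locally in $\cP$,
\begin{equation}\label{eq:yt}
\begin{gathered}
\partial_ty=n\Delta y+4\nabla n\cdot\nabla y+\nabla\cdot(g\nabla n)+\rho,\\
\rho:=g^2-y^2-2|D^2n|^2-h\le C-\tfrac12y^2.
\end{gathered}
\end{equation}

\emph{Step 2: Exponential integrability.} Choose $\kappa>0$ with $\kappa\|g\|_\infty\le1/3$. For $L>0$, let $F(s)=\ee^{\kappa s}$ for $s\le L$, and continue $F$ along its tangent line for $s>L$. Then
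\[
0\le F'\le\kappa F,\qquad0\le F''\le\kappa^2F,\qquad F(s)\le C_L(1+s_+).
\]
Fix $t_0>0$ and put $b(t)=8/(t-t_0)$, so that $-b'=b^2/8$. Below, $F$ and its derivatives are evaluated at $y-b$.

Let $\omega=\omega(n)\ge0$ be a smooth weight that vanishes near $n=0$. Test \eqref{eq:yt} with $\omega F'$. The first two terms contribute
\[
-\int n\omega F''|\nabla y|^2+\int(3\omega-n\omega')\nabla n\cdot\nabla F.
\]
We integrate the last term by parts and use $\Delta n=-y-g$. The third term of \eqref{eq:yt} contributes $-\int g\nabla n\cdot(\omega'F'\nabla n+\omega F''\nabla y)$. Its second part is absorbed by $\int n\omega F''|\nabla y|^2$ through Young's inequality. Adding $\int F\partial_t\omega=\int F\omega'(|\nabla n|^2-ny)$ and the contribution of $b'$, we get
\begin{align*}
\ddt\int\omega F\le{}&\int F\Big[(n\omega''-\omega')|\nabla n|^2+(3\omega-2n\omega')y+(3\omega-n\omega')g\Big]\\
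&+\int\Big(\frac{|\omega'|}3+\frac\omega{36n}\Big)F|\nabla n|^2+\int\omega F'\Big(C-\frac{y^2}2+\frac{b^2}8\Big).
\end{align*}
For $\omega=n^{3/2}$ we have $3\omega-2n\omega'=0$, and the total coefficient of $n^{1/2}F|\nabla n|^2$ is $-\frac34+\frac12+\frac1{36}<0$.

To use this weight, take $\omega=n^{3/2}\vartheta(n/\delta)$, where $\vartheta$ increases smoothly from $0$ on $[0,1]$ to $1$ on $[2,\infty)$. The terms containing derivatives of $\vartheta$ are bounded by
\[
C_L\int_{\{\delta<n<2\delta\}}(1+|y|)\big(n^{1/2}|\nabla n|^2+n^{3/2}(1+|y|)\big).
\]
By \eqref{eq:hess}, the integrand is integrable on $\cP\cap\{t>t_0\}$. These terms therefore vanish in $L^1(t_0,T)$ as $\delta\to0$.

Where $y\ge b/2$, we have $b^2/8\le y^2/2$. Elsewhere, $b^2F'\le\kappa b^2\ee^{-\kappa b/2}\le C$. Hence $E(t):=\int_{\{n>0\}}n^{3/2}F$ satisfies
\[
E(t)\le C\big(1+E(t_1)\big)\qquad\text{for }t_0<t_1<t,
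\]
with $C$ independent of $L$ and $t_0$. For $t_1$ close to $t_0$, splitting according to whether $y\le b$ gives
\[
E(t_1)\le C+C_L(t_1-t_0)\int_{\{n>0\}}ny^2(t_1).
\]
By \eqref{eq:hess}, the last term tends to zero along some sequence $t_1\downarrow t_0$. Let $L\to\infty$ and take $t_0=t/2$. We obtain
\begin{equation}\label{eq:exp}
\int_{\{n(t)>0\}}n^{3/2}\ee^{\kappa y}\le C\ee^{C/t}\qquad\text{for }0<t\le T.
\end{equation}

\emph{Step 3: The pointwise bound.} Let $(t,x)\in\cP$ with $t\ge\tau$, and put $\lambda=n(t,x)$. By the H\"older continuity of $n$, Lemma \ref{lem:local} applies at this point with $\sigma=1/2$ and a time scale $\tau'=c\lambda^{C}$. Here $c$ and $C$ may depend on $\tau$. By \eqref{eq:y}, the rescaling of $\tau'y$ is bounded in $C^\mu$. So, at time $t$, we have $y\ge y(t,x)-1$ and $n\ge\lambda/2$ on a ball of radius $c'\lambda^{C'}$. Inserting this into \eqref{eq:exp} proves \eqref{eq:AB}.

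Along an integral curve in $\cP\cap\{t\ge\tau\}$, the function $\ell=\log(\ee R/n)$ satisfies $\ell'=y\le C_\tau\ell$. It stays bounded, so the curve cannot leave $\cP$.
\end{proof}

\section{Passage to the Limit}\label{sec:limit}

We measure mixing by $B_\nu:=(n_\nu\sa n_\nu\sbb)^{1/2}$. This quantity is concave in the densities, and it solves a linear equation. Put $\bar G=(G\sa+G\sbb)/2$.

\begin{lemma}[Renormalisation]\label{lem:renorm}
For $\nu\in[0,1]$, every weak solution satisfies $n_\nu\si\in C((0,T];L^1)$ and
\begin{equation}\label{eq:B}
\partial_tB_\nu-\nabla\cdot(B_\nu\nabla W_\nu)=\bar G(n_\nu)B_\nu\qquad\text{in }(0,T)\times\Rd.
\end{equation}
If $\nu>0$, continuity also holds at $t=0$. If $\nu=0$, then $\limsup_{t\to0}\int B_0(t)\le\int B_0(0)$.
\end{lemma}

\begin{proof}
Wherever the velocity is Sobolev with bounded divergence, \cite{DL} gives local continuity in time. It also shows that $\rho_i=(n_\nu\si)^{1/2}$ solves
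\[
\partial_t\rho_i-\nabla W_\nu\cdot\nabla\rho_i=\tfrac12\big(\Delta W_\nu+G\si(n_\nu)\big)\rho_i,
\]
and it allows us to multiply these solutions. This proves the lemma for $\nu>0$. For $\nu=0$, it proves \eqref{eq:B} in $\cP$, by Lemma \ref{lem:local}.

Multiply that equation by $\vartheta(n/\delta)$, with $\vartheta$ as above. By \eqref{eq:y}, the error is at most $Cn|y|\mathbf 1_{\{0<n<2\delta\}}$. By \eqref{eq:hess}, it tends to zero in $L^1((\tau,T)\times\Rd)$. Also, $n\si\vartheta(n/\delta)\to n\si$ in $L^1$, uniformly in time, by \eqref{eq:tail}. This gives \eqref{eq:B} and continuity for $t>0$. The last assertion follows because $n\si$ is weakly continuous in $L^1$ and $\int(n\sa n\sbb)^{1/2}$ is weakly upper semicontinuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Lemma \ref{lem:renorm} gives $\int B_0(t)\le\ee^{Ct}\int B_0(0)$, which is the statement on segregation. For the convergence we write $k$ in place of $\nu_k$. Steps 1 and 2 use the comparison of dissipations from \cite{DDMS}. They remain valid if $\nu_k=0$.

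\emph{Step 1: The total density.} The set of $0\le\rho\le R$ with $\int(1+|x|^2)\rho\le C$ is compact in $H^{-1}$. On this set, $H^{-1}$ convergence is weak convergence in $L^1$ and in $L^2$. Since $\partial_tn_k\si$ is bounded in $L^2(0,T;H^{-1})$, a subsequence satisfies $n_k\si\to n\si$ in $C([0,T];H^{-1})$.

By \eqref{eq:basic}, $n_k-W_k\to0$ in $L^2_{t,x}$, and $W_k$ is bounded in $L^2(0,T;H^1)$. Interpolation gives $W_k,n_k\to n$ in $L^2_{t,x}$. Hence $f_k\rightharpoonup f$, and $n\in L^2(0,T;H^1)$ solves \eqref{eq:pme}.

Let $t_k\to t$. Integrate \eqref{eq:energy} and use the corresponding equality for $n$. This gives
\[
\limsup_{k\to\infty}\Big(\frac12\|n_k(t_k)\|_2^2+\int_0^{t_k}\!\!\int W_k|\nabla W_k|^2\Big)\le\frac12\|n(t)\|_2^2+\int_0^t\!\!\int n|\nabla n|^2.
\]
Both terms are weakly lower semicontinuous, so each of them converges. Thus $n_k\to n$ in $C([0,T];L^2)$, and in $C([0,T];L^1)$ by the moment bound.

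\emph{Step 2: The velocity.} By \eqref{eq:tail}, $\int_{\{n_k<\delta\}}n_k|\log n_k|\to0$ as $\delta\to0$, uniformly in $k$ and $t$. Step 1 then gives $\cH[n_k(t)]\to\cH[n(t)]$ and $\iint f_k\log n_k\to\iint f\log n$. Comparing \eqref{eq:entropy} for $n_k$ and for $n$, we get $\limsup\iint|\nabla W_k|^2\le\iint|\nabla n|^2$. Hence $W_k\to n$ in $L^2(0,T;H^1)$, and $(n\sa,n\sbb)$ is a weak solution.

\emph{Step 3: The species.} Let $B=(n\sa n\sbb)^{1/2}$. By \eqref{eq:B}, a further subsequence satisfies $B_k\to\bar B$ in $C([0,T];H^{-1})$. The limit obeys
\[
\int\bar B(t)=\int B(0)+\int_0^t\!\!\int\bar G(n)\bar B.
\]
Concavity gives $\bar B\le B$. By Lemma \ref{lem:renorm}, the defect $\delta(t)=\int(B-\bar B)(t)\ge0$ satisfies $\delta(t)\le\delta(s)+C\int_s^t\delta$ for $0<s<t$, and $\delta(s)\to0$ as $s\to0$. Hence $\bar B(t)=B(t)$ for every $t$.

Let $t_k\to t$. Put $c=n\sa(t)/n(t)$, with $c=0$ where $n(t)=0$, and evaluate the functions with index $k$ at $t_k$. Then
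\[
\int\Big(\sqrt{(1-c)n_k\sa}-\sqrt{c\,n_k\sbb}\Big)^2=\int\Big((1-c)n_k\sa+c\,n_k\sbb-2\sqrt{c(1-c)}\,B_k\Big)\longrightarrow0.
\]
By the Cauchy--Schwarz inequality, $n_k\sa-cn_k=(1-c)n_k\sa-cn_k\sbb\to0$ in $L^1$. With Step 1, this gives $n_k\si(t_k)\to n\si(t)$ in $L^1$ for $i=1,2$. The sequence $t_k$ was arbitrary, so the convergence is uniform in time. The $L^\infty$ bound gives the other exponents $p$.
\end{proof}

\section{Uniqueness and Rates of Convergence}\label{sec:rates}

Let $n\si$ and $n_\nu\si$ be as in Theorem \ref{thm:rate}. We write $W=W_\nu$, $u=n_\nu-n$, and
\[
D:=\int(n_\nu+n)u^2,\qquad e_\nu:=\|n_\nu-W\|_2,\qquad E_\nu:=\nu\int\big(|\nabla W|^2+\nu|\Delta W|^2\big).
\]
Note that $e_\nu^2\le E_\nu$ and $\int_0^TE_\nu\le C\nu$.

\subsection{The Total Density.}
We use the $H^{-1}$ method, as \cite{DDP} does for the incompressible limit. Put
\[
\Gamma=G\sbb-G\sa,\qquad S=n_\nu\sbb\Gamma(n_\nu)-n\sbb\Gamma(n).
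\]
The derivative of $s\mapsto s(G\sa(s)-G\sa(0))$ is bounded by $Cs$ on $[0,R]$. Therefore
\begin{equation}\label{eq:source}
\|f_\nu-f\|_{-1}\le C\|u\|_{-1}+C\sqrt D+\|S\|_{-1}.
\end{equation}

\begin{lemma}\label{lem:Hminus}
We have $\displaystyle\ddt\|u\|_{-1}^2+\frac D2\le C\|u\|_{-1}^2+2\|S\|_{-1}\|u\|_{-1}+CE_\nu$.
\end{lemma}

\begin{proof}
Brinkman's law gives $n_\nu\nabla W=\frac12\nabla W^2-\nu\nabla\cdot\mathbb T$, where $\mathbb T=\nabla W\otimes\nabla W-\frac12|\nabla W|^2I$. With $\phi=(1-\Delta)^{-1}u$,
\[
\frac12\ddt\|u\|_{-1}^2=\frac12\int(W^2-n^2)(\phi-u)-\nu\int\mathbb T:D^2\phi+\int(f_\nu-f)\phi.
\]
We have $\frac12\int(n_\nu^2-n^2)(\phi-u)\le-\frac12D+C\sqrt D\,\|u\|_{-1}$. Since $|W^2-n_\nu^2|\le|W-n_\nu|(2n_\nu+|W-n_\nu|)$, we also have
\[
\int|W^2-n_\nu^2|\,(|u|+|\phi|)\le Ce_\nu\big(\sqrt D+e_\nu+\|u\|_{-1}\big).
\]
The Calder\'on--Zygmund inequality gives $\|D^2\phi\|_3^3\le C\|u\|_3^3\le CD$. Using the pointwise bound $\nu|\nabla W|^2\le C$, we get
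\[
\nu\int|\mathbb T||D^2\phi|\le\frac D8+C\int\big(\nu|\nabla W|^2\big)^{3/2}\le\frac D8+CE_\nu.
\]
We conclude with \eqref{eq:source} and Young's inequality.
\end{proof}

If $G\sa=G\sbb$, then $S=0$, and Gronwall's lemma proves Theorem \ref{thm:rate}(ii).

\subsection{One Space Dimension.}
We need an elementary inequality. For $q\ge0$ and $s,\rho>0$,
\begin{equation}\label{eq:elem}
(q^2-s^2)\,\frac{s-\rho}s\le3(q-\rho)^2-\frac12(s-\rho)^2.
\end{equation}
Indeed, the left side equals $-(1+q/s)J$, where
\[
J=(s-q)(s-\rho)\ge\tfrac12(s-\rho)^2-\tfrac12(q-\rho)^2.
\]
This proves \eqref{eq:elem} if $J\ge0$ or $q\le3s$. Otherwise $\rho<s<q/3$, and the left side is at most $q^2-s^2\le\frac94(q-\rho)^2-(s-\rho)^2$.

\begin{proof}[Proof of Theorem \ref{thm:rate}\textup{(i)}]
\emph{Step 1: Lagrangian coordinates.} For $\nu>0$ the velocity is Lipschitz in space, so it has an increasing flow. For a Darcy solution, almost every curve in \eqref{eq:super} lies in $\cP$ for almost every time. By Proposition \ref{prop:AB}, it lies in $\cP$ for all $t>0$. Two such curves either coincide or are strictly ordered on $(0,T]$. If two distinct ones start at a point $x$, they enclose an open interval at time $T$, and different points $x$ give disjoint intervals. This can happen for only countably many $x$. So here too there is an increasing flow, defined $n\ini$-almost everywhere.

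Let $M=\int n\ini$, which we may assume positive. Label the trajectories by the initial mass $a\in(0,M)$ to their left, and call them $X_\nu(t,a)$ and $X(t,a)$. By \eqref{eq:super}, $n_\nu\si(t)=X_\nu(t)_\#(m_\nu\si\dd a)$, where
\[
\dot m_\nu\si=G\si(\varrho)\,m_\nu\si,\qquad\varrho:=n_\nu(t,X_\nu).
\]
The same holds for $n\si$, with $X$, $m\si$ and $s:=n(t,X)$. The initial values of the two descriptions agree. The sums $m_\nu=m_\nu\sa+m_\nu\sbb$ and $m=m\sa+m\sbb$ lie in $[1/C,C]$.

Differentiate $\int_{-\infty}^{X(t,a)}n=\int_0^am$ at almost every $a$, and do the same for $X_\nu$. Since the maps are increasing, we get
\begin{equation}\label{eq:jac}
\mathrm dX\ge\frac ms\dd a,\qquad\mathrm dX_\nu\ge\frac{m_\nu}\varrho\dd a,
\end{equation}
as measures on $(0,M)$. The singular parts account for gaps of vacuum.

\emph{Step 2: Monotonicity.} Put $P_\nu=\frac12(W^2-\nu W_x^2)$, so that $\partial_xP_\nu=n_\nu W_x$. For $\nu>0$ the Green function is a multiple of $\ee^{-|x|/\sqrt\nu}$. Hence $\sqrt\nu|W_x|\le W$, and $P_\nu\ge0$. Let $q=(2P_\nu(t,X_\nu))^{1/2}$. For almost every $t$, the functions $q^2$ and $s^2$ belong to $H_0^1(0,M)$, and
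\[
m_\nu\dot X_\nu=-\tfrac12\partial_aq^2,\qquad m\dot X=-\tfrac12\partial_as^2.
\]
Integration by parts and \eqref{eq:jac} give
\[
2\int_0^MXm_\nu\dot X_\nu\dd a=\int_0^Mq^2\dd X\ge\int_0^Mq^2\frac ms\dd a,\qquad2\int_0^MX_\nu m\dot X\dd a\ge\int_0^Ms^2\frac{m_\nu}\varrho\dd a.
\]
There are no boundary terms. Indeed, a monotone $L^2$ function is $o(a^{-1/2})$ near $a=0$, an $H_0^1$ function is $O(a^{1/2})$ there, and the same holds near $a=M$. In Eulerian variables,
\[
2\int_0^MX_\nu m_\nu\dot X_\nu\dd a=\int_\R2P_\nu\dd x=\int_{\{n_\nu=0\}}2P_\nu\dd x+\int_0^Mq^2\frac{m_\nu}\varrho\dd a,
\]
and likewise $2\int_0^MXm\dot X\dd a=\int_0^Ms^2\frac ms\dd a$. With $\xi=X_\nu-X$, it follows that
\[
I:=2\int_0^M\xi\,(m_\nu\dot X_\nu-m\dot X)\dd a\le\int_{\{n_\nu=0\}}2P_\nu\dd x+\int_0^M(q^2-s^2)\Big(\frac{m_\nu}\varrho-\frac ms\Big)\dd a.
\]
Apply \eqref{eq:elem} with $\rho=\varrho m/m_\nu$, noting that $|\rho-\varrho|\le C\varrho|m_\nu-m|$. The last integrand is at most
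\[
\frac{m_\nu}\varrho\Big(6(q-\varrho)^2-\frac14(s-\varrho)^2\Big)+C|m_\nu-m|^2.
\]
Since $0\le W-\sqrt{2P_\nu}\le\sqrt\nu|W_x|$, we have
\[
\int_{\{n_\nu=0\}}2P_\nu\dd x+\int_0^M\frac{m_\nu}\varrho(q-\varrho)^2\dd a=\int_\R\big(\sqrt{2P_\nu}-n_\nu\big)^2\dd x\le2E_\nu.
\]
As $\varrho\le R$, we conclude, with norms in $L^2(0,M)$, that
\[
I\le12E_\nu-c\|\varrho-s\|^2+C\|m_\nu-m\|^2.
\]

\emph{Step 3: Conclusion.} Let $Y=\int_0^Mm_\nu\xi^2\dd a+\sum_i\|m_\nu\si-m\si\|^2$. We have
\[
\ddt\int_0^Mm_\nu\xi^2\dd a=I-2\int_0^M\xi(m_\nu-m)\dot X\dd a+\int_0^M\dot m_\nu\xi^2\dd a,
\]
and $|\dot X|\le Ct^{-1/2}$ by Lemma \ref{lem:global}. Moreover,
\[
\ddt\sum_i\|m_\nu\si-m\si\|^2\le CY+c\|\varrho-s\|^2.
\]
Hence $Y'\le Ct^{-1/2}Y+12E_\nu$, with $Y(0)=0$. Gronwall's lemma gives $Y\le C\nu$, and Lemma \ref{lem:pair} finishes the proof.
\end{proof}

\subsection{Enclosed Data in Any Dimension.}
Near the second species we compare trajectories, in the manner of Yudovich and Loeper \cite{Yud,Loe}. Elsewhere Lemma \ref{lem:Hminus} suffices, and it needs no regularity of the free boundary. If $K$ is empty, then $S=0$ and there is nothing more to prove.

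\begin{lemma}[A Regular Tube]\label{lem:tube}
For enclosed data, exactly one integral curve $X(\cdot,x)$ of $-\nabla n$ starts at each $x\in K$. There are $\lambda,r_0,\alpha\in(0,1)$, a function $\Lambda(t)=C_0t^{\alpha-1}\ge1$, and a cut-off $\chi\in C_c^\infty([0,T]\times\Rd;[0,1])$ with the following properties.
\begin{enumerate}
\item[(a)] $\chi(t,\cdot)=1$ on $B_{r_0}(X(t,x))$ for all $x\in K$.
\item[(b)] On $\supp\chi$, we have $n\ge\lambda$ and $|\partial_tn|+|\nabla n|^2+|\Delta n|\le\Lambda$.
\item[(c)] If $x\in K$ and $r=|z-X(t,x)|<r_0$, then $|\nabla n(t,z)-\nabla n(t,X(t,x))|\le\Lambda r\log(\ee/r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\omega\in C_c^\infty$ with $0\le\omega\le n\ini$ and $\omega>0$ near $K$. For large $A$, the function $\ee^{-At}\omega$ is a subsolution of \eqref{eq:pme}. So the equation is uniformly parabolic near $[0,T]\times K$. By \cite[Chapter III, Theorem 10.1]{LSU}, $n$ is H\"older continuous there up to $t=0$.

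For small $t$ and $x$ near $K$, Lemma \ref{lem:local} therefore applies with $\tau=t/2$ and $\sigma=Ct^\alpha$, for some $\alpha\in(0,1)$. It gives
\[
|\nabla n|\le Ct^{\alpha-1/2},\qquad|\partial_tn|+|\Delta n|\le Ct^{\alpha-1},
\]
and the estimate in (c) at distances $r\le c\sqrt t$. At larger distances, that estimate follows from the bound on $\nabla n$.

Since $\Lambda$ is integrable, Osgood's criterion gives a unique continuous flow from $K$ for a short time. By Proposition \ref{prop:AB}, this flow continues in $\cP$ up to time $T$. Its image $\{(t,X(t,x)):t\le T,\ x\in K\}$ is compact. Lemma \ref{lem:local} gives the remaining bounds in a neighbourhood of this image.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}\textup{(iii)}]
Let $\eta=\eta_\nu\sbb$. To each curve $\gamma$ associate $\bar\gamma(t)=X(t,\gamma(0))$. Set
\[
m_\nu=\exp\int_0^tG\sbb(n_\nu(s,\gamma))\dd s,\qquad m=\exp\int_0^tG\sbb(n(s,\bar\gamma))\dd s.
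\]
By \eqref{eq:super} and Lemma \ref{lem:tube}, $n_\nu\sbb(t)=\gamma(t)_\#(m_\nu\eta)$ and $n\sbb(t)=\bar\gamma(t)_\#(m\eta)$. Put $v=W-n$ and
\begin{gather*}
\zeta=\min(|\gamma-\bar\gamma|,r_0),\qquad Z=\int\big(\zeta^2+|m_\nu-m|^2\big)\dd\eta,\qquad\cD=\int\chi^2W|\nabla v|^2,\\
\cR=E_\nu+e_\nu\big(\Lambda+\sqrt\Lambda\,\|\nabla W\|_2\big).
\end{gather*}
We have $e_\nu\le C$ and $\int_0^Te_\nu^2\le C\nu$. Splitting the time integrals at $t=\sqrt\nu$ and at $t=\nu$, respectively, gives $\int_0^Te_\nu\Lambda\le C\nu^{\alpha/2}$ and $\int_0^Te_\nu^2\Lambda\le C\nu^\alpha$. Hence
\begin{equation}\label{eq:R}
\int_0^T\cR\dd t\le C\nu^{\alpha/2}.
\end{equation}

\emph{Step 1: The global estimate.} By Lemma \ref{lem:tube}, $|n_\nu(\gamma)-n(\bar\gamma)|\le|u(\gamma)|+C\sqrt\Lambda\,\zeta$. Therefore
\begin{equation}\label{eq:along}
\int|n_\nu(\gamma)-n(\bar\gamma)|^2\dd\eta\le C(D+\Lambda Z).
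\end{equation}
Lemma \ref{lem:pair}, with weights $m_\nu\Gamma(n_\nu(\gamma))$ and $m\Gamma(n(\bar\gamma))$, gives $\|S\|_{-1}^2\le C(D+\Lambda Z)$. By \eqref{eq:source} and Lemma \ref{lem:Hminus},
\begin{gather}
\|f_\nu-f\|_{-1}^2\le C\big(\|u\|_{-1}^2+D+\Lambda Z\big),\label{eq:df}\\
\ddt\|u\|_{-1}^2+\frac D4\le C\Lambda\big(\|u\|_{-1}^2+Z\big)+C\cR.\label{eq:A}
\end{gather}

\emph{Step 2: The velocity in the tube.} We expand $u^2=n_\nu^2+n^2-2n_\nu n$. For the first two terms, test \eqref{eq:energy} with $\chi^2$, for $n_\nu$ and for $n$. For the cross term, test the equation for $n_\nu$ with $\chi^2n$. In the resulting integrals, replace $n_\nu$ by $W$ in every term that does not contain $\partial_t\chi$, leaving $f_\nu$ unchanged. By Lemma \ref{lem:tube}(b), this costs at most $C\cR$. Finally, evaluate $\int\chi^2W\partial_tn$ using \eqref{eq:pme}. The result is
\begin{equation}\label{eq:loc}
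\frac12\ddt\int\chi^2u^2\le\int\chi\,\partial_t\chi\,u^2-\int(W\nabla v+v\nabla n)\cdot\nabla(\chi^2v)+\int\chi^2v(f_\nu-f)+C\cR,
\end{equation}
where we used $W\nabla W-n\nabla n=W\nabla v+v\nabla n$.

Since $n\ge\lambda$ on $\supp\chi$, we have
\[
\int_{\supp\chi}(u^2+v^2)\le C(D+\cR),\qquad\Lambda\int\chi^2v^2\le2\Lambda\|\chi u\|_2^2+C\cR.
\]
Put $Q=\Lambda\|\chi u\|_2^2+D+\cR$. The first term on the right of \eqref{eq:loc} is at most $CQ$. For the second, write
\[
-\int\chi^2v\nabla n\cdot\nabla v=\frac12\int v^2\,\nabla\cdot(\chi^2\nabla n).
\]
By Young's inequality and the bounds on $\nabla n$ and $\Delta n$, the second term is at most $-\frac34\cD+CQ$.

For the third term we truncate, because $W$ has no known lower bound. Let $\tilde v=\max(W,\lambda/2)-n$. On $\supp\chi$, the inequality $W\le\lambda/2$ implies $|v|\ge\lambda/2$. Hence, on that set,
\[
|\tilde v|\le|v|,\qquad|v-\tilde v|\le Cv^2,\qquad|\nabla\tilde v|^2\le C\big(W|\nabla v|^2+\Lambda v^2\big).
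\]
In particular, $\|\chi^2\tilde v\|_{H^1}^2\le C(\cD+Q)$. Since $f_\nu-f$ is bounded,
\[
\int\chi^2v(f_\nu-f)\le\frac\cD4+CQ+C\|f_\nu-f\|_{-1}^2.
\]
Together with \eqref{eq:df}, this gives
\begin{equation}\label{eq:Bb}
\ddt\|\chi u\|_2^2+\cD\le C\Lambda\big(\|\chi u\|_2^2+\|u\|_{-1}^2+Z\big)+CD+C\cR.
\end{equation}

\emph{Step 3: The trajectories.} Let $\varpi(s)=s\log(\ee+1/s)$, which is increasing and concave. Lemma \ref{lem:tube} gives
\[
\ddt\zeta^2\le2\zeta\,(\chi|\nabla v|)(\gamma)+C\Lambda\varpi(\zeta^2).
\]
We integrate against $\eta$ and use $\gamma(t)_\#\eta\le Cn_\nu$. The curves on which $n_\nu(\gamma)\le2W(\gamma)$ contribute at most $C\sqrt{Z\cD}$ to the first term. On the other curves $n_\nu\le2(n_\nu-W)$, so they contribute at most $C\int\chi|n_\nu-W||\nabla v|\le C\cR$. The second term is estimated by Jensen's inequality. By \eqref{eq:along}, the derivative of $\int|m_\nu-m|^2\dd\eta$ is at most $C(D+\Lambda Z)$. Therefore
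\begin{equation}\label{eq:Cc}
Z'\le\cD+C\Lambda\varpi(Z)+CD+C\cR.
\end{equation}

\emph{Step 4: Conclusion.} Let $Y=A\|u\|_{-1}^2+\|\chi u\|_2^2+Z$. Choose $A$ so large that \eqref{eq:A} absorbs the terms $CD$ in \eqref{eq:Bb} and \eqref{eq:Cc}. Since $Y(0)=0$, \eqref{eq:R} gives
\[
Y(t)\le C\nu^{\alpha/2}+C\int_0^t\Lambda\,\varpi(Y)\dd s.
\]
Osgood's lemma yields $Y\le C\nu^{2\theta}$, with $\theta=\frac\alpha4\exp(-C\int_0^T\Lambda)$. For $\nu=0$ it yields $Y=0$. By Lemma \ref{lem:pair}, $\|n_\nu\sbb-n\sbb\|_{-1}^2\le CZ$. Finally, $n_\nu\sa-n\sa=u-(n_\nu\sbb-n\sbb)$.
\end{proof}

\subsection{Optimality.}
Oscillations that are shorter than $\sqrt\nu$ are damped much faster by Darcy's law than by Brinkman's law. This limits the rate.

\begin{proposition}[Lower Bounds]\label{prop:sharp}
Let $d\ge1$. For every small $\nu>0$ there is a datum in $\cA$ with $n^{(2),\mathrm{in}}=0$ and
\[
\sup_{t\le T}\|n_\nu-n\|_{-1}\ge c\sqrt\nu,
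\]
where $c>0$ is independent of $\nu$. There is also one fixed continuous datum of this kind for which $\sup_{t\le T}\|n_\nu-n\|_{-1}\ge c\sqrt\nu\,|\log\nu|^{-8}$ along a sequence $\nu\to0$.
\end{proposition}

\begin{proof}
Fix a small nonzero $\psi\in C_c^\infty$ with $\psi\ge0$, and let $\varphi=\psi\cos(kx_1)$ with $k\ge1$. Suppose that $\int n\ini\varphi\ge3\delta$. Lemma \ref{lem:basic} and an integration by parts give
\[
\Big|\ddt\int n_\nu\varphi\Big|\le\frac{Ck}{\sqrt\nu},\qquad\Big|\int n(t)\varphi\Big|\le\frac Ck\|n(t)\|_{H^1}.
\]
By \eqref{eq:basic}, for every $\tau\le T$ there is $t\le\tau$ with $\|n(t)\|_{H^1}\le C\tau^{-1/2}$. Take $\tau=C_1(\delta k)^{-2}$ and $\sqrt\nu=C_2\delta^{-3}k^{-1}$, choosing first $C_1$ and then $C_2$ large. Provided that $\tau\le T$ and $\nu\le1$, we get $\int n(t)\varphi\le\delta$ and $\int n_\nu(t)\varphi\ge2\delta$. Since $\|\varphi\|_{H^1}\le Ck$,
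\[
\|n_\nu(t)-n(t)\|_{-1}\ge c\delta/k\ge c'\delta^4\sqrt\nu.
\]
For the first claim take $n\ini=\psi(2+\cos kx_1)$, with $k$ large and $\delta=\frac18\int\psi^2$. For the second take
\[
n\ini=\psi\Big(2+\sum_{l\ge1}l^{-2}\cos(2^lx_1)\Big),\qquad k=2^j.
\]
Then $\int n\ini\varphi=\frac12j^{-2}\int\psi^2+O(2^{-j})$, so $\delta=\frac18j^{-2}\int\psi^2$ is admissible for large $j$. Finally, $j$ is comparable to $|\log\nu|$.
\end{proof}

\section{A Short Remark on General Data}\label{sec:remark}

Enclosed data are dense, and this makes uniqueness generic.

\begin{proof}[Proof of Corollary \ref{cor:generic}]
Let $\cA_j$ be the set of data that admit two Darcy solutions at distance at least $1/j$ in $C([0,T];H^{-1})^2$. Steps 1 and 2 of the proof of Theorem \ref{thm:strong}, with $\nu_k=0$, show that $\cA_j$ is closed. By Theorem \ref{thm:rate}(iii), it contains no enclosed datum.

To approximate a given datum in $\cA$, multiply it by $1-\epsilon$, restrict it to a large ball, and mollify it. Then add to the first species a small smooth bump that is positive on a larger ball. The result is enclosed and lies in $\cA$. Hence each $\cA_j$ is nowhere dense, and Baire's theorem applies. Existence and the convergence of the whole family follow from Theorem \ref{thm:strong}.
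\end{proof}

We have not proved uniqueness for \emph{every} datum when $d\ge2$. If both species reach the free boundary, Proposition \ref{prop:AB} still keeps each trajectory away from the vacuum, but not uniformly. It also controls only the trace of $D^2n$, whereas Step 3 of the proof of Theorem \ref{thm:rate}(iii) needs a modulus of continuity for $\nabla n$. A similar difficulty arises at $t=0$ if $n\ini$ is discontinuous on the support of the second species. For such data we obtain, in general, only the subsequential convergence of Theorem \ref{thm:strong}. We also do not claim that the exponent $\theta$ in Theorem \ref{thm:rate}(iii) is optimal.

\end{document}
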